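\documentclass{amsart}
\usepackage{amssymb}
\newtheorem*{theorem*}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\thref}[1]{Theorem~{\rm\ref{#1}}}
\newcommand{\leref}[1]{Lemma~{\rm\ref{#1}}}
\newcommand{\coref}[1]{Corollary~{\rm\ref{#1}}}
\newcommand{\seref}[1]{Section~{\rm\ref{#1}}}
\newcommand{\<}{\langle}
\renewcommand{\>}{\rangle}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\La}{\Lambda}
\newcommand{\Th}{\Theta}
\newcommand{\de}{\delta}
\newcommand{\ga}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\ph}{\varphi}
\newcommand{\si}{\sigma}
\newcommand{\spz}{\rightsquigarrow}
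\newcommand{\ledeg}{\le_{\mathrm{deg}}}
\newcommand{\lehom}{\le_{\mathrm{hom}}}
\newcommand{\levirt}{\le_{\mathrm{virt}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\coh}{coh}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\id}{id}

\begin{document}

\title{Degenerations of modules over tubular algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\La$ be a tubular algebra, or any algebra derived equivalent to one, over an algebraically closed field of characteristic different from $2$ and $3$. We determine when one $\La$-module degenerates to another. The Hom inequalities, which give the answer for representation-finite and tame concealed algebras, are insufficient for every tubular algebra; the missing condition is a finite matching condition stated in terms of twist functors. It follows that the Hom order coincides with virtual degeneration, and that it describes the orbit closure of every indecomposable module.
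\end{abstract}
\maketitle

\section*{Introduction}
Let $\La$ be a finite-dimensional algebra over an algebraically closed field $k$, and let $M,N$ be $\La$-modules with the same dimension vector. One says that $M$ degenerates to $N$, and writes $M\ledeg N$, if $N$ lies in the closure of the orbit of $M$ in the variety of modules. One writes $M\levirt N$ if $M\oplus X\ledeg N\oplus X$ for some module $X$, and $M\lehom N$ if $\dim\Hom(M,X)\le\dim\Hom(N,X)$ for all modules $X$. By semicontinuity,
$$
M\ledeg N\implies M\levirt N\implies M\lehom N .
$$
The problem of describing orbit closures, and in particular of deciding for which algebras these implications can be reversed, goes back to Abeasis--Del Fra \cite{AD} and Riedtmann \cite{Rie}. The results closest to ours are the following.
\begin{enumerate}
\item The three orders agree for representation-finite algebras. This is a theorem of Zwara \cite{Z3}, completing work of Riedtmann \cite{Rie} and Bongartz \cite{B2}.
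\item They agree for extended Dynkin quivers and, more generally, for tame concealed algebras, by Bongartz \cite{B1}; see also \cite{Z2}.
\item For other tame algebras there are results on special pairs of modules: those whose summands lie in one generalized standard Auslander--Reiten component \cite{Z1}, and those with $N$ indecomposable \cite{SZ}.
\item Over $k[x,y]/(x^2,y^2)$ there are virtual degenerations which are not degenerations. This example is due to Carlson (see \cite{Rie}).
\end{enumerate}

The next class after the tame concealed algebras is that of Ringel's tubular algebras \cite{Rin}, the basic examples of tame algebras which are not domestic. As far as we know, their orbit closures have not been described. In this paper we describe them, for all algebras derived equivalent to a weighted projective line of genus one. We assume that $\operatorname{char}k\ne2,3$.

\begin{theorem*}
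Let $\La$ be such an algebra, and let $M,N$ be $\La$-modules.
\begin{enumerate}
\item $M\ledeg N$ if and only if $M\lehom N$ and the pair $(M,N)$ has a matched splitting.
\item $M\levirt N$ if and only if $M\lehom N$.
\item If $M$ is indecomposable, then $M\ledeg N$ if and only if $M\lehom N$.
\item For every tubular algebra, the orders $\ledeg$ and $\lehom$ are different.
\end{enumerate}
\end{theorem*}

Matched splittings are defined in \seref{s:splittings}. Informally, consider a region enclosed between the Harder--Narasimhan polygons of $M$ and $N$. The summands of $M$ along this region determine a product of twist functors. If this product carries the slope at one end of the region exactly to the slope at the other end, then it must also match the stable factors of $N$ left over at the two ends. Thus the condition equates continuous parameters of different slopes, which the Hom inequalities cannot do.

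The proof takes place in the derived category of coherent sheaves, where any slope can be made the slope of torsion sheaves \cite{LM1}. We construct a degeneration one slope at a time, by solving a problem about torsion sheaves (\seref{s:steps}). This leaves some parameters undetermined at the end of each region. In Sections~\ref{s:tight}--\ref{s:proof} we show that these parameters are either all forced or all free.

Two ingredients are due to Zwara: the description of degenerations by exact sequences \cite{Z4}, and the idea of improving such a sequence by almost split morphisms \cite{Z2,Z3}, which appears at the end of the proof of \thref{t:step}. Degenerations of complexes were introduced in \cite{JSZ}; see also \cite{Ma}, where a Hom order on complexes is considered. We prove the few facts about them that we need.

\section{Basic setup}\label{s:basic}
The field $k$ is algebraically closed, of characteristic different from $2$ and $3$. Let $\XX$ be a weighted projective line \cite{GL} of type $(2,2,2,2)$, $(3,3,3)$, $(2,4,4)$ or $(2,3,6)$, regarded as an orbifold curve. Its canonical bundle $\omega$ has finite order $p=2,3,4,6$ respectively. Put $\D=D^b(\coh\XX)$ and $\tau=-\otimes\omega$, so that Serre duality reads $\Hom(X,Y[1])\simeq\Hom(Y,\tau X)^*$. We write $\hom$ for $\dim\Hom$, $[X]$ for the class of $X$ in $K_0(\D)$, and $\<\,,\,\>$ for the Euler form. The \emph{cocone} of a morphism $u$ is $\cone(u)[-1]$.

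We fix a tilting object $\TT\in\D$, put $\La=\End\TT$, and identify $\D$ with the bounded derived category of finite-dimensional $\La$-modules by $\RHom(\TT,-)$. Thus a \emph{module} is an object $Y$ with $\Hom(\TT,Y[i])=0$ for $i\ne0$. The tubular algebras are those for which $\TT$ can be chosen to be a sheaf \cite{LM2}.

The \emph{phase} of an indecomposable sheaf $X$ is the number $t\in(0,1]$ such that $-\deg X+\sqrt{-1}\rk X$ has argument $\pi t$; the phase of $X[n]$ is $t+n$. The set of all phases is dense in $\mathbb{R}$. Let $\PP(t)$ be the category of direct sums of indecomposable objects of phase $t$; in particular, $\PP(1)$ consists of the torsion sheaves. The following facts are proved in \cite{GL,LM1,Me,LM3}.

\begin{theorem}\label{t:known}
\par\noindent
\begin{enumerate}
\item Every $X\in\D$ is a finite direct sum of objects $X_t\in\PP(t)$, and every indecomposable sheaf is semistable. One has $\Hom(\PP(s),\PP(t))=0$ unless $s\le t\le s+1$.
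\item For every phase $t$ there is an autoequivalence $\Psi_t$ of $\D$ taking $\PP(t)$ to $\PP(1)$. It acts on $(\rk,\deg)$ by an element of $\mathrm{SL}_2(\Z)$ and on phases by an increasing bijection. It lies in the group generated by the shift, tensor products with line bundles, and the twist along the $\tau$-orbit of $\OO$; in particular, $\Psi_t^{\pm1}$ are integral functors.
\end{enumerate}
\end{theorem}

The \emph{phases of $X$} are those $t$ with $X_t\neq0$, and $X_{<t}$, $X_{\le t}$, $X_{\ge t}$ denote the corresponding partial sums. We fix the functors $\Psi_t$ once and for all. To work \emph{in the chart at $t$} means to apply $\Psi_t$ to all objects. In this chart, objects with phases in $(t-1,t)$ are vector bundles and objects of $\PP(t)$ are torsion sheaves. We denote the rank in this chart by $\rk_t$.

The chart shows that $\PP(t)$ is a direct sum of uniserial categories, the \emph{tubes} of phase $t$, indexed by the points $x\in\XX$. If $x$ has weight $p_x$, its tube has simple objects $S_a$, $a\in\Z/p_x$, with $\tau S_a=S_{a-1}$. Its indecomposable objects are the objects $X_{a,b}$, $a\le b$, with composition factors $S_a,\dots,S_b$ from the socle to the top. A tube with $p_x=1$, and any of its objects, is called \emph{homogeneous}. For $Y\in\PP(t)$ and $b\gg a$,
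\begin{equation}\label{e:long}
\hom(Y,X_{a,b})=\text{the multiplicity of $S_a$ as a composition factor of $Y$}.
\end{equation}

A \emph{cycle} of phase $t$ is an integer combination of simple objects of $\PP(t)$; it is \emph{effective} if its coefficients are nonnegative. The cycle of composition factors of $Y\in\PP(t)$ is denoted by $\{Y\}$. Let $\de_x$ be the sum of the simple objects in the tube $x$. The map from cycles to $K_0(\D)$ has image $\ker\rk_t$, and its kernel is generated by the differences $\de_x-\de_y$. Let $\de(t)$ be the common class of the $\de_x$; then $\<c,\de(t)\>=\rk_t c$ for every $c\in K_0(\D)$.

Consequently every class $\ga$ with $\rk_t\ga=0$ can be written uniquely as
\begin{equation}\label{e:content}
\ga=m\,\de(t)+\sum_x[\ga_x],\qquad m\in\Z,
\end{equation}
where $\ga_x$ is an effective cycle in the tube $x$ with at least one zero coefficient. We call $m$ the \emph{content} of $\ga$. An effective cycle of class $\ga$ exists if and only if $m\ge0$, and it is unique if $m=0$.

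For a tube $x$ of phase $t$, let $\si_x$ be the autoequivalence given in the chart at $t$ by $X\mapsto X(-x)$, where $\OO/\OO(-x)$ is simple. We call it the \emph{twist} along $x$. Twists along tubes of the same phase commute. The functor $\si_x$ induces an increasing bijection of the set of phases, which we denote by the same letter, and
\begin{equation}\label{e:monotone}
\si_x(s)\le s,\qquad\text{with equality only if } s\in t+\Z .
\end{equation}

\begin{definition}
For $M\in\D$, let $j_x(M)$ be the largest length of an indecomposable summand of $M$ in the tube $x$, or $0$ if there is none. For $s<r$, let $\Th^M_{s,r}$ be the composition of the functors $\si_x^{j_x(M)}$ over all tubes $x$ with phase in $(s,r)$, the tubes of lower phase acting first.
\end{definition}

By \eqref{e:monotone}, inserting further twists into such a composition can only decrease its value on a phase.

\section{Families of objects}
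In this section we extend the Hom order and the degeneration order from modules to $\D$. For $Y,X\in\D$, put
$$
h(Y,X)=\sum_{i\ge0}(-1)^i\hom(Y,X[-i]).
$$
We write $M\le N$ if $[M]=[N]$ and $h(M,X)\le h(N,X)$ for all $X\in\D$. By \thref{t:known},
\begin{equation}\label{e:h}
h(Y,X)=\<Y_{<t},X\>+\hom(Y_t,X)\qquad\text{for }X\in\PP(t).
\end{equation}

A \emph{family} over a variety $S$ is a perfect complex on $\XX\times S$. A set of isomorphism classes of objects of $\D$ is \emph{closed} if, for every family, the points of $S$ whose fibre belongs to this set form a closed subset. This defines a topology, for which integral functors and the maps $Y\mapsto Y\oplus X$ are continuous. We write $M\spz N$ if $N$ lies in the closure of $M$.

\begin{lemma}\label{l:families}
\par\noindent
\begin{enumerate}
\item The function $h(-,X)$ is upper semicontinuous.
\item If $L$ is the cocone of a morphism $Y\oplus Z\to Z$, then $Y\spz L$. In particular, if $K$ is the cocone of a morphism $Y\to I$, then $Y\spz K\oplus I$.
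\item For modules, $M\le N$ is equivalent to $M\lehom N$, and $M\spz N$ implies $M\ledeg N$.
\end{enumerate}
\end{lemma}
\begin{proof}
In a family, $\RHom(-,X)$ is locally a finite complex of free modules, and $h(-,X)$ is a constant minus the rank of the differential $d^0$. This gives (1). For (2), add $\la\cdot\id$ to the component $Z\to Z$. The cocone is $Y$ for general $\la\in k$, and it is $L$ for $\la=0$.

For (3), represent $X$ by a bounded complex $(J^\bullet,d)$ of injective modules. For a module $Y$ we have
$$
h(Y,X)=\hom(Y,\ker d^0)+\sum_{i<0}(-1)^i\hom(Y,J^i),
$$
and the last sum depends only on $[Y]$. This proves the first claim. In any family, the fibres which are modules form an open subset of the base. Over this subset $\RHom(\TT,-)$ is a vector bundle with an action of $\La$, so it locally defines a morphism to a module variety. Hence the modules not lying in the orbit closure of $M$ form an open set, which proves the second claim.
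\end{proof}

Let $C(X,Y)$ be the set of cocones of all morphisms $X\to Y$.

\begin{lemma}\label{l:lifting}
Let $X_0$, $Y_0$ lie in the closures of sets $\mathcal X$, $\mathcal Y$, and suppose that $\Hom(X_0,Y_0[i])=0$ for $i>0$. Then $C(X_0,Y_0)$ lies in the closure of the union of the sets $C(X,Y)$, $X\in\mathcal X$, $Y\in\mathcal Y$.
\end{lemma}
\begin{proof}
Denote this closure by $\mathcal Z$. Call a pair $(X,Y)$ bad if $\Hom(X,Y[i])=0$ for $i>0$ and $C(X,Y)\not\subset\mathcal Z$. For two families over $S$, the bad locus is open. Indeed, near a bad point their $\RHom$ is represented by a complex of free modules in degrees $\le0$. The term of degree $0$ is a vector bundle, whose total space carries a family of morphisms containing every morphism between corresponding fibres. Those with cocone outside $\mathcal Z$ form an open subset, and its image in $S$ is open.

If $(X_0,Y_0)$ were bad, we could therefore find first $X\in\mathcal X$ with $(X,Y_0)$ bad, and then $Y\in\mathcal Y$ with $(X,Y)$ bad. This contradicts the definition of $\mathcal Z$.
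\end{proof}

Let $\ga$ be the class of an object of $\PP(t)$, written as in \eqref{e:content}. Each $\ga_x$ is a dimension vector of a quiver of type $A$, so there is a unique $T^\flat\in\PP(t)$ with $\{T^\flat\}=\sum\ga_x$ and $\Ext^1(T^\flat,T^\flat)=0$. Let $U$ be the variety of $m$-tuples of distinct points of weight $1$, and put
\begin{equation}\label{e:standard}
T_\mu=B_{\mu_1}\oplus\dots\oplus B_{\mu_m}\oplus T^\flat,\qquad\mu\in U,
\end{equation}
where $B_y$ is the simple object of the tube $y$. We call this family, as well as its images under products of twists and the functors $\Psi_s^{\pm1}$, a \emph{standard family} of content $m$.

\begin{lemma}\label{l:standard}
If $U'\subset U$ is dense, then every object of $\PP(t)$ of class $\ga$ lies in the closure of the set of all $T_\mu$, $\mu\in U'$.
\end{lemma}
\begin{proof}
We may assume that $U'=U$, and work in the chart at $t$. A neighbourhood of $x$ in $\XX$ is an open substack of the quotient of $\mathbb A^1$ by the cyclic group of order $p_x$. Torsion sheaves on this quotient are representations of the oriented cycle with $p_x$ vertices. The representations of dimension vector $n\de_x+\ga_x$ form an affine space. Its general point is the sum of $n$ distinct non-nilpotent simple representations and the rigid representation of dimension $\ga_x$, because all self-extensions of such a sum come from moving the simple summands. Taking the product of these families over the support of the given object proves the lemma.
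\end{proof}

\section{Matched splittings}\label{s:splittings}
From now on, $M$ and $N$ are objects of $\D$ with $M\le N$. Put
$$
c_t=[N_{<t}]-[M_{<t}],\qquad c_t^+=[N_{\le t}]-[M_{\le t}].
$$
By \eqref{e:h}, the Hom inequalities say that
\begin{equation}\label{e:ineq}
\<c_t,X\>+\hom(N_t,X)-\hom(M_t,X)\ge0\qquad\text{for }X\in\PP(t).
\end{equation}
Taking $X$ in a general tube gives $\rk_t c_t\ge0$. We call $t$ a \emph{contact phase} if $\rk_tc_t=0$.

\begin{lemma}\label{l:splitting}
For every contact phase $t$ there are effective cycles $\alpha_t,\beta_t$ of phase $t$ such that
\begin{equation}\label{e:splitting}
\alpha_t+\beta_t=\{N_t\}-\{M_t\},\qquad[\alpha_t]=-c_t,\qquad[\beta_t]=c_t^+.
\end{equation}
\end{lemma}
\begin{proof}
Work in the chart at $t$, and put $\ga=-c_t$. Apply \eqref{e:ineq} to line bundles $X$ of very large degree, and to $X[1]$ for line bundles $X$ of very negative degree. The phases of these objects are just below and just above $t$. By Serre duality we get $\<\tau^{-1}X,\ga\>\ge0$ and $\<\tau^{-1}X,c_t^+\>\ge0$ respectively. These numbers do not change if $X$ is twisted by a point of weight $1$, so the inequalities hold for all line bundles. A line bundle maps nontrivially to exactly one simple sheaf in each tube, and these sheaves can be prescribed arbitrarily. Hence $\ga$ and $c_t^+$ have nonnegative content.

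Write $\ga$ as in \eqref{e:content}, and let $\eta_x$ be the part of $\{N_t\}-\{M_t\}$ in the tube $x$. Denote by $\eta_x(a)$, $\ga_x(a)$ the coefficients of $S_a$. For $X=X_{a,b}$ with $b\gg a$, formulas \eqref{e:long} and \eqref{e:ineq} give
$$
\eta_x(a)\ge\<\ga,X_{a,b}\>=\ga_x(a)-\ga_x(b+1).
$$
Choosing $b$ with $\ga_x(b+1)=0$, we see that $\eta_x-\ga_x$ is effective. Let $n_x$ be its smallest coefficient. The content of $c_t^+$ equals $\sum n_x-m$, so $0\le m\le\sum n_x$. Choose $0\le m_x\le n_x$ with $\sum m_x=m$, and put $\alpha_t=\sum(\ga_x+m_x\de_x)$, $\beta_t=\sum\eta_x-\alpha_t$.
\end{proof}

In particular, at a contact phase which is not a phase of $N$ we have $c_t=c_t^+=0$.

A \emph{gap} is an interval $(s,r)$ which contains no contact phases and whose ends are contact phases. For a gap, $c_s^+\neq0$ and $c_r\ne0$. Hence $s$ and $r$ are phases of $N$, and there are finitely many gaps. Conversely, a contact phase $r$ with $c_r\neq0$ is the right end of a gap. This follows because the set of $t$ with $c_t=0$ is a finite union of intervals closed on the right, and contains all $t\ll0$.

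\begin{definition}
A gap $(s,r)$ is \emph{tight} if $\Th^M_{s,r}(s)=r-1$. A \emph{splitting} of $(M,N)$ is a choice of effective cycles satisfying \eqref{e:splitting} at every contact phase. It is \emph{matched} if
\begin{equation}\label{e:matched}
\alpha_r=\Th^M_{s,r}(\beta_s)[1]\qquad\text{for every tight gap }(s,r).
\end{equation}
\end{definition}

A pair has only finitely many splittings. We can now state the main result; its two halves are Theorems~\ref{t:necessity} and~\ref{t:sufficiency}, combined with \leref{l:families}.

\begin{theorem}\label{t:main}
For $\La$-modules $M$ and $N$, one has $M\ledeg N$ if and only if $M\lehom N$ and $(M,N)$ has a matched splitting.
\end{theorem}

\section{Steps and runs}\label{s:steps}
An \emph{input at $t$} is an object $K$ of class $c_t$ with phases in $[t-1,t)$. In the chart at $t$ it has the form
$$
K=T[-1]\oplus E,
$$
where $T$ is a torsion sheaf and $E$ is a vector bundle; $E=0$ exactly when $t$ is a contact phase. An \emph{output at $t$} is an object of class $c_t^+$ with phases in $(t-1,t]$.

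\begin{definition}
A \emph{step} at $t$ from an input $K$ to an output $K^+$ is a morphism $w\colon K\oplus N_t\to M_t\oplus Z$, with $Z\in\PP(t)$, whose cone is isomorphic to $Z\oplus K^+[1]$.
\end{definition}

In the chart at $t$, a step gives an exact sequence of sheaves
\begin{equation}\label{e:step}
0\to K^+\to E\oplus N_t\to M_t\oplus Z\to Z\to T\to0.
\end{equation}
We denote by $I$ the image of $E\oplus N_t$ in $M_t\oplus Z$; thus $\{I\}=\{M_t\}+\{T\}$. Let $D_t=\sum j_x(M)\,x$, the sum being over the tubes of phase $t$. This divisor \emph{kills} $M_t$, in the sense that the natural map $M_t(-D_t)\to M_t$ is zero.

\begin{lemma}\label{l:sub}
The sheaf $I$ has a subsheaf $M'$ killed by $D_t$, such that $\{M'\}=\{M_t\}$ and $M_t\spz M'$.
\end{lemma}
\begin{proof}
We have $I=\ker(u,v)$ for a morphism $(u,v)\colon M_t\oplus Z\to Z$. For general $\la\in k$, the kernel of $(u,v+\la)$ is isomorphic to $M_t$. Take for $M'$ the limit of these kernels as $\la\to0$ in the projective variety of subsheaves of $M_t\oplus Z$.
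\end{proof}

\begin{theorem}\label{t:step}
Let $K=T[-1]\oplus E$ be an input at $t$. Suppose that $E\ne0$, or that $\{N_t\}-\{M_t\}-\{T\}$ is effective. Then there is a step starting from $K$.
\end{theorem}
\begin{proof}
Work in the chart at $t$. For a morphism $w\colon K\oplus N_t\to W$ with $W$ torsion, the cone has cohomology in degrees $-1$ and $0$, and $Z_w=H^0(\cone w)$ is torsion. We need $w$ with $W\simeq M_t\oplus Z_w$.

For an indecomposable torsion sheaf $X$, let $\Phi_w(X)$ be the image of $\Hom(W,X)$ in $\Hom(K\oplus N_t,X)$. There is an exact sequence
$$
0\to\Hom(T,X)\to\Hom(Z_w,X)\to\Hom(W,X)\to\Phi_w(X)\to0 .
$$
Define
\begin{equation}\label{e:G}
\begin{aligned}
G_w(X)&=\dim\Phi_w(X)-\hom(T\oplus M_t,X)\\
&=\hom(W,X)-\hom(M_t\oplus Z_w,X).
\end{aligned}
\end{equation}
In a given tube write $G(a,b)=G_w(X_{a,b})$ and $G(a,a-1)=0$. Let $n(a,b)$ be the multiplicity of $X_{a,b}$ as a summand of $W$, minus its multiplicity as a summand of $M_t\oplus Z_w$. The almost split sequence ending in $X_{a,b}$ gives
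$$
n(a,b)=G(a,b)-G(a,b-1)-G(a-1,b)+G(a-1,b-1).
$$
So it suffices to find $w$ with $G_w=0$. Summing over $b$, we also see that if $G(a,b_0-1)=0$, then
\begin{equation}\label{e:sum}
\sum_{b=b_0}^{b_1}n(a,b)=G(a,b_1)-G(a-1,b_1)+G(a-1,b_0-1).
\end{equation}

First, there is $w$ with $G_w\ge0$. By assumption, $E\oplus N_t$ has a torsion quotient $W$ such that $\{W\}-\{T\oplus M_t\}$ is effective. For the corresponding $w$ we have $\dim\Phi_w=\hom(W,-)$, so by \eqref{e:long}, $G_w(X)\ge0$ for all but finitely many $X$. For each remaining $X$, add to $w$ components forming a basis of $\Hom(K\oplus N_t,X)$. This only enlarges $\Phi_w$, and for such $X$ it makes $G_w(X)$ equal to the left side of \eqref{e:ineq}.

Next, among all $w$ with $G_w\ge0$, choose one with $W$ of minimal length. We claim that $G_w$ has finite support. Otherwise, in some tube, the eventual value $e(a)$ of $G(a,b)$ for $b\gg a$ is positive for some $a$. For such $a$, let $b(a)$ be the least integer with $G(a,b)>0$ for all $b\ge b(a)$. Choose $a$ with $e(a)$ maximal and, subject to this, with $b(a)-a$ maximal. By \eqref{e:sum},
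$$
\sum_{b\ge b(a)}n(a,b)=e(a)-e(a-1)+G(a-1,b(a)-1)\ge0 .
$$
Equality would give $e(a-1)=e(a)$ and $b(a-1)\ge b(a)$, against the choice of $a$. So $W$ has a summand $X_{a,b_1}$ with $b_1\ge b(a)$. Divide this summand by its socle. This lowers $\dim\Phi_w$ by at most one on the objects $X_{a,b}$ with $b\ge b_1$, and does not change it elsewhere. Thus $G_w$ stays nonnegative while $W$ becomes shorter, a contradiction.

Finally, among all $w$ for which $G_w$ is nonnegative with finite support, choose one which minimizes first $\sum_XG_w(X)$ and then the length of $W$. Suppose $G_w\ne0$. Choose $X_{a,b_1}$ with $G(a,b_1)$ maximal and, subject to this, of maximal length; then $G(a-1,b_1)<G(a,b_1)$. Let $b_0$ be the least integer such that $G(a,b)>0$ for $b_0\le b\le b_1$. The sum \eqref{e:sum} is positive, so $W$ has an indecomposable summand $Y$ with $G_w(Y)>0$.

Compose the component $w_Y$ of $w$ with the left almost split morphism starting at $Y$. This changes $\Phi_w$ only at $Y$, where its dimension drops by at most one. By minimality it does not drop. Hence $w_Y=\epsilon w_Y+w'$, where $\epsilon\in\End Y$ is nilpotent and $w'$ factors through the other components of $w$. So $w_Y$ itself factors through them, and $Y$ can be omitted without changing $\Phi_w$. This contradiction shows that $G_w=0$.
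\end{proof}

Let $K^+$ be an output at $s$. Let $t>s$ be the least number such that $t$ is a phase of $M\oplus N$ or $t-1$ is a phase of $K^+$, if there is one. Then $K^+$ is an input at $t$. A \emph{run} is a sequence of steps in which each output is used in this way as the next input.

\begin{lemma}\label{l:finite}
Every run is finite. If $(s,r)$ is a gap, then every output at $s$ starts a run which produces an input at $r$.
\end{lemma}
\begin{proof}
An output of class $0$ is zero, so there are no steps beyond the last phase of $M\oplus N$. Between two consecutive phases of $M\oplus N$, all objects of the run have the same class, and \eqref{e:step} shows that $K^+\subset E$. Hence the largest phase of these objects does not increase, while the smallest one does not decrease. So all their phases lie in a fixed closed interval of length less than $1$. The vectors $(\rk,\deg)$ of their summands are therefore lattice points of a fixed strictly convex cone, with a fixed sum. Only finitely many phases can occur, and so there are finitely many steps.

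The second statement now follows from \thref{t:step}, since $E\ne0$ inside a gap and $r$ is a phase of $N$.
\end{proof}

\section{Tight gaps}\label{s:tight}
In this section we show that a run has no freedom inside a tight gap. Let $(s,r)$ be a gap, and consider a run from an output $K_s^+$ at $s$ to an input $K_r$ at $r$. Since $s,r$ are contact phases, $K_s^+\in\PP(s)$ and $K_r\in\PP(r-1)$. For $s<t\le r$, denote by $K_t$ the object with which the run arrives at $t$.

\begin{theorem}\label{t:tight}
For every gap, $\Th^M_{s,r}(s)\le r-1$. If the gap is tight, then $K_t\simeq\Th^M_{s,t}(K_s^+)$ for $s<t\le r$, and at every step inside the gap one has $T=0$ and $K^+=E(-D_t)$.
\end{theorem}
\begin{proof}
Assume that $\Th^M_{s,r}(s)\ge r-1$. Put $\bar K_t=\Th^M_{s,t}(K_s^+)$. This object has a single phase $\psi_t$, and $r-1\le\psi_t\le s$. For $s<t<r$ it is therefore a nonzero vector bundle in the chart at $t$.

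We claim that all phases of $K_t$ are $\ge\psi_t$. This is true at the start. If it holds before a step at $t<r$, then $T=0$. By \leref{l:sub}, $I=M'$ is killed by $D_t$, so
\begin{equation}\label{e:inclusion}
E(-D_t)\subset K^+,\qquad K^+/E(-D_t)\text{ is torsion}.
\end{equation}
Thus the smallest phase of $K^+$ is at least that of $E(-D_t)$, which is at least the phase of $\bar K_t(-D_t)$. This proves the claim. For $t=r$ it gives $\psi_r\le r-1$, so the gap is tight. The first statement follows.

The determinant $\rk\bar K_t\deg K_t-\deg\bar K_t\rk K_t$ can be computed in any chart, and it does not change when both objects are twisted. At a step it increases by $\rk_t\bar K_t$ times the degree, in the chart at $t$, of the quotient in \eqref{e:inclusion}. It vanishes at the start, and also at $t=r$, since $\bar K_r$ and $K_r$ have the same phase. Hence all these quotients are zero.
\end{proof}

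A tight gap $(s,r)$ will be called \emph{essential} if $c_s^+$ has positive content.

\begin{corollary}\label{c:essential}
Let $(s,r)$ be a tight gap.
\begin{enumerate}
\item The classes $c_s^+$ and $-c_r$ have the same content. If the gap is not essential, every splitting satisfies \eqref{e:matched} for this gap.
\item If the gap is essential, then no tube with phase in $(s,r)$ contains exactly one indecomposable summand of $M$, counted with multiplicity.
\end{enumerate}
\end{corollary}
\begin{proof}
By Lemmas~\ref{l:splitting} and~\ref{l:finite}, there is a run through the gap. By \thref{t:tight}, $\Th^M_{s,r}(c_s^+)=c_r$. This gives (1), since an effective cycle of content zero is determined by its class.

Suppose the gap is essential, and let $x$ be a tube of phase $t\in(s,r)$ with $j=j_x(M)>0$. In the chart at $t$, the bundle $E=K_t$ is semistable and its class has positive content. A homogeneous stable bundle is fixed by $\tau$, so it is not a line bundle. Hence $\rk E\ge2$. Since $\{M_t\}=\{I\}=\{E/E(-D_t)\}+\{N_t\}$, the part of $M$ in the tube $x$ has length at least $2j$. So it has at least two summands.
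\end{proof}

\begin{theorem}\label{t:necessity}
If $M,N$ are modules and $M\ledeg N$, then $(M,N)$ has a matched splitting.
\end{theorem}
\begin{proof}
By Zwara's theorem \cite{Z4}, there is an exact sequence of modules
$$
0\to N\xrightarrow{u}W\to Z\to0,\qquad W=M\oplus Z .
$$
Morphisms do not lower the phase, so $u$ induces morphisms $u_{<t}$, $u_{\le t}$, $u_{\ge t}$ between the truncations of $N$ and $W$. There is a triangle
$$
\cone(u_{\ge t})\to Z\to\cone(u_{<t})\to\cone(u_{\ge t})[1].
$$
Its first term has phases $\ge t$, and its third term has phases $<t+1$. Therefore $\cone(u_{<t})\simeq Z_{<t}\oplus K_t[1]$, where $K_t$ is an input at $t$. In the same way, $\cone(u_{\le t})\simeq Z_{\le t}\oplus K_t^+[1]$, where $K_t^+$ is an output at $t$.

The octahedral axiom for $N_{\le t}\to W_{\le t}\to W_{<t}$ shows that $\cone(u_{\le t})$ is the cone of a morphism
$$
Z_{<t}[-1]\oplus K_t\oplus N_t\to M_t\oplus Z_t .
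$$
Its first component is zero by \thref{t:known}, and the other two form a step from $K_t$ to $K_t^+$. If $M_t=N_t=0$ and $T=0$, then $I=0$ and $K_t^+\simeq K_t$. The remaining steps form a run.

At a contact phase $t$ put $\alpha_t=\{K_t[1]\}$ and $\beta_t=\{K_t^+\}$. This is a splitting by \eqref{e:step}, and it is matched by \thref{t:tight}.
\end{proof}

\section{General morphisms}
To control the parameters at the end of a gap which is not tight, we study cocones of general morphisms to a standard family. The assumption on the characteristic is made for the sake of the following lemma.

\begin{lemma}\label{l:higgs}
Let $E=B_1\oplus\dots\oplus B_m\oplus E^\flat$ be a vector bundle belonging to a standard family of content $m>0$. Let $x\in\XX$, $j\ge1$, and $F=E(jx)/E((j-1)x)$.
\begin{enumerate}
\item Every simple sheaf at $x$ is a summand of $F$.
\item Let $V\subset F$ be a general subsheaf with a given cycle, $V\ne0,F$. Then no nonzero $y\in\Hom(E,\tau E)$ maps $V$ into $\tau V$.
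\end{enumerate}
\end{lemma}
\begin{proof}
The space $\Hom(E,\tau E)\simeq\Ext^1(E,E)^*$ has a basis consisting of isomorphisms $\theta_i\colon B_i\to\tau B_i$. In particular the part of $F$ coming from $B_i$ is fixed by $\tau$, which gives (1).

Fix an isomorphism $\omega^p\simeq\OO$, and normalize $\theta_i$ so that $\theta_i^p=\id_{B_i}$. Suppose that $y=\sum y_i\theta_i\ne0$ preserves $V$. So does $y^p$, and hence so does the projector $\pi$ onto any of the eigenspaces of $y^p$. Replacing $y$ by a multiple of a nonzero $y\pi$, we may assume that all $y_i^p$ are $0$ or $1$. There are finitely many such $y$, and $V$ varies in a product of Grassmannians. So it suffices to show that a fixed $y\ne0$ does not preserve every $V$.

Let $p_x=1$. The $n$-th coefficient of the characteristic polynomial of $\theta_i$ is a section of $\omega^n$, so it vanishes unless $p$ divides $n$. Thus the eigenvalues of $\theta_i$ at $x$, which are nonzero, are permuted by the $p$-th roots of unity. Hence $y$ does not act on $F$ as a scalar, and it cannot preserve every subspace of the given dimension.

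Let $p_x>1$. Write $F=\bigoplus S_a\otimes F_a$ and $V=\bigoplus S_a\otimes V_a$. Then $y$ induces a nonzero map $F_a\to F_{a+1}$ for every $a$. Since $V\neq0,F$ and all $F_a$ are nonzero, there is $a$ with $V_a\ne0$ and $V_{a+1}\ne F_{a+1}$. These two subspaces can be chosen independently, and so we can achieve $y(V_a)\not\subset V_{a+1}$.
\end{proof}

\begin{theorem}\label{t:dichotomy}
Let $T_\mu$, $\mu\in U$, be a standard family of phase $r$ and content $m>0$, written as in \eqref{e:standard}. Let $P$ have phases $<r$. Then there is a dense open set $U'\subset U$ for which one of the following holds.
\begin{enumerate}
\item[(a)] For every $\mu\in U'$ there is a dense set of morphisms $P\to T_\mu$, each of whose cocones belongs to $C(P,T_\nu)$ for a dense set of $\nu\in U$.
\item[(b)] There are a phase $s<r$ with $\Th^P_{s,r}(s)=r-1$ and an object $K^\flat$ such that, for every $\mu\in U'$, a dense set of morphisms $P\to T_\mu$ has cocone
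$$
K_\mu=A_{\mu_1}\oplus\dots\oplus A_{\mu_m}\oplus K^\flat,\qquad A_y=(\Th^P_{s,r})^{-1}B_y[-1].
$$
Moreover, $K^\flat_{<s}\simeq P_{<s}$, $j_x(K^\flat)\le j_x(P)$ for all tubes $x$ of phase $>s$, and $K^\flat$ has no summands in the tubes of the $A_{\mu_i}$.
\end{enumerate}
\end{theorem}
\begin{proof}
The last condition in (b) can always be achieved by shrinking $U'$. We use induction on the number of tubes containing summands of $P$.

Suppose first that all phases of $P$ are $\le r-1$, and put $s=r-1$. For general $\mu$ we have $\Hom(P,T_\mu)=\Hom(P_s,T^\flat)$. A cocone is then the direct sum of $P_{<s}$, the objects $B_{\mu_i}[-1]$, and an extension of $P_s$ by $T^\flat[-1]$. There are finitely many such extensions up to isomorphism of objects, so one of them occurs on a dense set. Thus (b) holds.

Now let the largest phase $t$ of $P$ be greater than $r-1$. Write $P=P_x\oplus P'$, where $P_x\neq0$ is the part of $P$ in a tube $x$ of phase $t$, and put $j=j_x(P)$. Note that $\Hom(P',R[1])=0$ for every $R$ in the tube $x$. In the chart at $t$ we have $T_\mu=E_\mu[1]$ for a vector bundle $E=E_\mu$. A morphism $\xi\colon P_x\to T_\mu$ is an extension
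\begin{equation}\label{e:extension}
0\to E\xrightarrow{\iota}\tilde E\xrightarrow{q}P_x\to0 .
\end{equation}
By the octahedral axiom and the vanishing just noted, we have:
\begin{enumerate}
\item[$(*)$] the map $\Hom(P',T_\mu)\to\Hom(P',\tilde E[1])$ is surjective, and the cocone of $(\xi,\ph)\colon P\to T_\mu$ is the cocone of the image of $\ph$ under this map.
\end{enumerate}

Let $Q=E(jx)/E$. It is a direct sum of indecomposable sheaves of length $j$, and its isomorphism class does not depend on $\mu$. Since $jx$ kills $P_x$, we have $\Ext^1(P_x,E)=\Hom(P_x,Q)$. Regard $\xi$ as a morphism $P_x\to Q$. Then the torsion subsheaf of $\tilde E$ is $\ker\xi$, and the quotient by it is the preimage $E^+\subset E(jx)$ of the image of $\xi$.

\emph{Case 1: there is a surjection $P_x\to Q$.} Then a general $\xi$ is surjective. It splits, because $Q$ is projective among the sheaves killed by $jx$. So $\tilde E\simeq E(jx)\oplus R$, where $R$ is determined by $P_x\simeq Q\oplus R$. By $(*)$, the cocone of $(\xi,\ph)$ is the direct sum of $R$ and the cocone of a morphism $P'\to\si_x^{-j}T_\mu$, and this morphism is a surjective linear function of $\ph$.

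The standard family $\si_x^{-j}T_\mu$ has phase $r'\in(t,t+1)$, and we apply the induction hypothesis to it and $P'$. If (a) holds for $P'$, then it holds for $P$. Suppose that (b) holds for $P'$, with phase $s$. Then $s<t$, since otherwise $\Th^{P'}_{s,r'}=\id$ and $s=r'-1<t$. Hence $\Th^P_{s,r}=\si_x^j\,\Th^{P'}_{s,r'}$, and (b) holds for $P$ with the same $s$ and with $R$ added to $K^\flat$.

\emph{Case 2: there is no surjection $P_x\to Q$.} Let $V$ be the image of $\xi$ in the top $F=E(jx)/E((j-1)x)$ of $Q$. By Nakayama's lemma, $V\ne F$. By \leref{l:higgs}(1), a summand of $P_x$ of length $j$ is isomorphic to a summand of $Q$, so $V\ne0$ for general $\xi$. Since $\Aut Q\to\Aut F$ is surjective, a general $\xi$ gives a general subsheaf $V$ with its cycle. Fix such a $\xi$.

The surjections $\tilde E\to P_x$ form an open subset of $\Hom(\tilde E,P_x)$, and their kernels form a family of vector bundles. Up to sign, its Kodaira--Spencer map at $q$ is
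$$
\Hom(\tilde E,P_x)\to\Ext^1(E,E),\qquad q'\mapsto\xi\circ q'\circ\iota,
$$
where $\xi$ again denotes the class of \eqref{e:extension}. By Serre duality, $y\in\Hom(E,\tau E)$ annihilates the image of this map if and only if the pushout of \eqref{e:extension} along $\tau\iota\circ y$ splits, that is, if and only if $y$ extends to a morphism $\tilde E\to\tau\tilde E$. Such a $y$ maps $E^+$ into $\tau E^+$, and hence $V$ into $\tau V$. By \leref{l:higgs}, $y=0$.

So the Kodaira--Spencer map is surjective, and the morphism to the smooth stack of vector bundles is smooth at $q$. Its image contains an open neighbourhood of $E_\mu$. Thus $\tilde E\in C(P_x,T_\nu)$ for all $\nu$ in a dense open subset of $U$. Applying $(*)$ to both $\mu$ and $\nu$, we see that the cocone of $(\xi,\ph)$ belongs to $C(P,T_\nu)$ for every $\ph$. So (a) holds.
\end{proof}

\section{Construction of degenerations}\label{s:proof}
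We now prove the remaining half of \thref{t:main}. The induction passes through objects which need not be modules, so we state it for all of $\D$.

\begin{theorem}\label{t:sufficiency}
If $M\le N$ in $\D$ and $(M,N)$ has a matched splitting, then $M\spz N$.
\end{theorem}
\begin{proof}
We use induction on the number of phases of $N$. Fix a matched splitting $(\alpha_t,\beta_t)$. We move through the phases as in a run, starting with the input $0$ at the smallest phase of $M\oplus N$. We arrange that every input $K_t$ comes with a triangle
\begin{equation}\label{e:state}
K_t\to N_{<t}\to L_t\to K_t[1],\qquad M_{<t}\spz L_t,\qquad L_t\text{ has phases }<t.
\end{equation}
Every output $K_t^+$ will come with a similar triangle, with $L_t^+$ in place of $L_t$ and $\le t$ in place of $<t$. We also arrange that $\{K_t^+\}=\beta_t$ when $t$ is a contact phase. The process will consist of runs, interrupted at some phases of $N$, so it is finite by \leref{l:finite}. The last output is zero; then $L_t^+\simeq N$, and the theorem follows.

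\smallskip
\emph{Making a step.} Suppose that we have \eqref{e:state} and a step $w\colon K_t\oplus N_t\to W=M_t\oplus Z$ with output $K_t^+$. Since $\Hom(L_t[-1],W)=0$, the morphism $w$ factors through $N_{\le t}$. By the octahedral axiom, the resulting morphism $N_{\le t}\to L_t\oplus W$ has the same cone as $w$. So there is a triangle
$$
N_{\le t}\to L_t\oplus M_t\oplus Z\to Z\oplus K_t^+[1]\to N_{\le t}[1].
$$
Let $L_t^+$ be the cocone of $L_t\oplus M_t\oplus Z\to Z$. It has phases $\le t$, and by the octahedral axiom it fits in a triangle $K_t^+\to N_{\le t}\to L_t^+\to K_t^+[1]$. By \leref{l:families}, $M_{\le t}\spz L_t\oplus M_t\spz L_t^+$.

By \thref{t:step}, this takes care of all phases which are not contact phases. It also takes care of a contact phase $r$ at which the input $K_r=T_0[-1]$ satisfies $\{T_0\}=\alpha_r$; in this case \eqref{e:step} gives $\{K_r^+\}=\beta_r$.

\smallskip
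\emph{Correcting the input.} It remains to treat a contact phase $r$ with $\{T_0\}\ne\alpha_r$. Both cycles have class $\ga=-c_r$, so $\ga$ has content $m>0$. In particular $r$ is the right end of a gap $(r_0,r)$. This gap is not tight, since otherwise \thref{t:tight} and \eqref{e:matched} would give $\{T_0\}=\alpha_r$.

Apply \thref{t:step} to any input $T[-1]$ at $r$ with $\{T\}=\alpha_r$. Using \leref{l:sub}, we get an exact sequence in $\PP(r)$ and a subobject
$$
0\to K_r^+\to N_r\to I\to0,\qquad M'\subset I,
$$
such that $\{K_r^+\}=\beta_r$, $M_r\spz M'$ and $[I/M']=\ga$. Put $P=M_{<r}$ and $N'=N_{<r}$. We will prove that
\begin{equation}\label{e:goal}
P\oplus M'\spz N'\oplus I .
\end{equation}
This suffices, since we can then continue from the output $K_r^+$, with $L_r^+=N'\oplus I$.

Let $\mathcal G$ be the closed set of objects $K$ such that $P\oplus M'\spz K\oplus I$. Let $T_\mu$ be the standard family of phase $r$ and class $\ga$. We first show:
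\begin{enumerate}
\item[$(**)$] if $K$ lies in the closure of $C(P,T_\nu)$ for a dense set of $\nu$, then $K\in\mathcal G$.
\end{enumerate}
Take such a $\nu$ and any extension $0\to M'\to I'\to T_\nu\to0$. Since $\Hom(P,M'[1])=0$, every morphism $P\to T_\nu$ lifts to $I'$, and it has the same cocone as the resulting morphism $P\oplus M'\to I'$. By \leref{l:families}, $P\oplus M'\spz K'\oplus I'$ for all $K'\in C(P,T_\nu)$, and hence for $K'=K$. By \leref{l:standard}, $I/M'$ lies in the closure of the set of these $T_\nu$. \leref{l:lifting}, applied to morphisms to $M'[1]$, shows that $I$ lies in the closure of the set of these $I'$. This proves $(**)$.

By \eqref{e:state}, $N'\in C(L_r,T_0)$, $P\spz L_r$, and $\Hom(L_r,T_0[i])=0$ for $i>0$. Let $U'$ be given by \thref{t:dichotomy}. By Lemmas~\ref{l:lifting} and~\ref{l:standard}, $N'$ lies in the closure of the union of the sets $C(P,T_\mu)$, $\mu\in U'$. In forming this closure it is enough to take, for each $\mu$, the cocones of a dense set of morphisms. In case (a) of \thref{t:dichotomy}, these cocones lie in $\mathcal G$ by $(**)$, and \eqref{e:goal} follows.

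\smallskip
\emph{Case \textup{(b)}.} Here $N'$ lies in the closure of the set of all $K_\mu$, $\mu\in U'$. By $(**)$, it suffices to prove that $K_\mu\spz N'$ for each $\mu\in U'$. As $N'$ has fewer phases than $N$, we only have to verify the hypotheses of the theorem for the pair $(K_\mu,N')$.

We have $s>r_0$. Otherwise \eqref{e:monotone} and \thref{t:tight} would give
$$
r-1=\Th^M_{s,r}(s)\le\Th^M_{r_0,r}(r_0)<r-1,
$$
since the gap is not tight. Thus $s$ lies in the gap, and $\rk_sc_s\ge1$. Since $(K_\mu)_{<s}\simeq M_{<s}$, the pairs $(K_\mu,N')$ and $(M,N)$ have the same classes $c_t$ for $t\le s$.

Let us check that $K_\mu\le N'$. Clearly $[K_\mu]=[P]-\ga=[N']$. Let $X$ be indecomposable. If $X$ does not lie in the tube of any $A_{\mu_i}$, then \eqref{e:h} shows that $h(K_\mu,X)\le h(K_\nu,X)$ for all $\nu\in U'$. So $h(K_\mu,X)\le h(N',X)$ by semicontinuity. If $X$ lies in one of these tubes and has length $\ell$, then
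$$
h(N',X)-h(K_\mu,X)=\ell\,\rk_sc_s+\hom(N_s,X)-1\ge0 .
$$

Choose a splitting of $(K_\mu,N')$ which agrees with the given one at all phases $\le r_0$. Let $(s',r')$ be a gap of this pair. If $r'\le r_0$, it is a gap of $(M,N)$ with the same product of twists, so it satisfies the matching condition. Otherwise $s'\ge r_0$. There are no contact phases in $(r_0,s]$, so either $s'<s<r'$ or $s'>s$.

If $s'<s<r'$, the tube of $A_{\mu_1}$ has phase in the gap and contains exactly one summand of $K_\mu$. By \coref{c:essential}, the gap imposes no condition. If $s'>s$, then $r'<r$, because $r'$ is a phase of $N'$. Since $j_x(K_\mu)\le j_x(M)$ for tubes of phase $>s$,
$$
\Th^{K_\mu}_{s',r'}(s')\ge\Th^M_{s,r}(s')>\Th^M_{s,r}(s)=r-1>r'-1,
$$
which contradicts \thref{t:tight}. So the splitting is matched, and the proof is complete.
\end{proof}

\section{Comparison of the three orders}
In this section we deduce the remaining statements of the introduction. By \thref{t:main} and \coref{c:essential}, $M\lehom N$ implies $M\ledeg N$ whenever there are no essential gaps.

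\begin{lemma}\label{l:modules}
Let $M\lehom N$ be modules, and let $(s,r)$ be an essential gap. Then $r<s+1$, and every object with phases in $(s,r)$ is a module.
\end{lemma}
\begin{proof}
Let $\TT_i$ be an indecomposable summand of $\TT$, of phase $\ph_i$, and let $t\notin\ph_i+\Z$. For $Y\in\PP(t)$, the space $\Hom(\TT_i,Y[n])$ can be nonzero only for the integer $n$ with $t+n\in(\ph_i,\ph_i+1)$. It is nonzero if $[Y]$ has positive content, since $\<\TT_i,\de(t)\>=\rk_t\TT_i\ne0$. If $Y$ is also a module, we conclude that $n=0$.

The classes of the modules $N_s$ and $N_r$ have positive content, by \eqref{e:splitting} and \coref{c:essential}. So each of $s,r$ lies in $(\ph_i,\ph_i+1)$ or in $\ph_i+\Z$. By tightness and \eqref{e:monotone}, $r\le s+1$. If $r=s+1$, then $s\in\ph_i+\Z$ for all $i$. This is impossible, since the $[\TT_i]$ generate $K_0(\D)$ and $\rk_s\ne0$. Hence $r<s+1$. For each $i$, one of $s,r$ then lies in $(\ph_i,\ph_i+1)$ and the other in its closure, which proves the lemma.
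\end{proof}

\begin{corollary}
Let $M\lehom N$ be $\La$-modules.
\begin{enumerate}
\item There is a module $X$ such that $M\oplus X\ledeg N\oplus X$.
\item If no tube contains two summands of $M$, counted with multiplicity, then $M\ledeg N$. In particular, this holds if $M$ is indecomposable.
\end{enumerate}
\end{corollary}
\begin{proof}
For each essential gap, choose an indecomposable object with phase in the gap, in a tube containing no summand of $M$. The direct sum $X$ of these objects is a module by \leref{l:modules}. The pair $(M\oplus X,N\oplus X)$ has the same classes $c_t$, and hence the same gaps, as $(M,N)$. By \eqref{e:monotone} and \thref{t:tight},
$$
\Th^{M\oplus X}_{s,r}(s)\le\Th^M_{s,r}(s)\le r-1
$$
for every gap. For an essential gap of $(M,N)$ the first inequality is strict, because the new twist, of phase $t$ say, is applied to a phase in $[r-1,s]\subset(t-1,t)$. So the new pair has no essential gaps, which proves (1).

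For an essential gap, $\Th^M_{s,r}(s)=r-1<s$ by \leref{l:modules}, so $M$ has a summand with phase in the gap. Now (2) follows from \coref{c:essential}.
\end{proof}

\begin{theorem}\label{t:different}
The orders $\ledeg$ and $\lehom$ on $\La$-modules are different if and only if there is a nonempty open interval $J$ such that all objects with phases in $J$ are modules. In particular, they are different for every tubular algebra.
\end{theorem}
\begin{proof}
If there is no such interval, there are no essential gaps by \leref{l:modules}. Conversely, choose phases $s<t$ in $J$ with $t-s<1$, and work in the chart at $t$. The homogeneous simple objects $B_\la$ of $\PP(s)$ are vector bundles of the same rank $n$. Let $x$ be a point of weight $1$. Choose $j$ so large that the phase $r$ of $B_\la(-jx)[1]$ lies in $J$, and put
$$
M=\bigl(\OO/\OO(-jx)\bigr)^n,\qquad N_{\la,\mu}=B_\la\oplus B_\mu(-jx)[1].
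$$
These objects are modules. Since $M\simeq B_\la/B_\la(-jx)$, we have $M\spz N_{\la,\la}$, and so $M\le N_{\la,\la}$. Replacing $N_{\la,\la}$ by $N_{\la,\mu}$ affects \eqref{e:ineq} only for $X\in\PP(r)$. For such $X$ the inequality is trivial, because $M_r=0$ and $\<c_r,X\>=-\<\de(r),X\>=0$. Thus $M\lehom N_{\la,\mu}$ for all $\la,\mu$.

The interval $(s,r)$ is a gap, and it is tight, with $\Th^M_{s,r}=\si_x^j$. The only splitting has $\beta_s=\{B_\la\}$ and $\alpha_r=\{B_\mu(-jx)[1]\}$. By \thref{t:main}, $M\ledeg N_{\la,\mu}$ if and only if $\la=\mu$.

If $\TT$ is a sheaf, the phases $\ph_i$ of its summands lie in $(0,1]$, and we can take $J=(\max\ph_i,\,1+\min\ph_i)$.
\end{proof}

\section{Example: type $(2,2,2,2)$}
Let $\XX$ have four points $x_1,\dots,x_4$ of weight $2$, and let $y_0$ be a point of weight $1$. Normalize the degree so that $\deg\OO(x_i)=1$ and $\deg\OO(y_0)=2$. The tilting bundle
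$$
\TT=\OO\oplus\OO(x_1)\oplus\dots\oplus\OO(x_4)\oplus\OO(y_0)
$$
gives a canonical algebra $\La$ of type $(2,2,2,2)$. Torsion sheaves and semistable bundles of slope greater than $2$ are modules. For a line bundle $L$ and a homogeneous sheaf $F$, the Riemann--Roch formula gives $\<L,F\>=\frac12(\deg F-\deg L\rk F)$.

Let $C$ be a homogeneous stable bundle of rank $2$ and degree $6$. For a point $y$ of weight $1$, let $\OO_y$ be the simple sheaf at $y$. Then $\hom(C,\OO_y)=2$, and we define $A_y$ by the evaluation sequence
$$
0\to A_y\to C\oplus C\to\OO_y\to0 .
$$
Thus $\OO_y=\si(A_y)[1]$, where $\si$ is the twist along the tube of $C$. In particular, $A_y$ is a homogeneous stable bundle of rank $4$ and degree $10$, and it determines $y$. The dimension vectors are
$$
C\colon(3;2,2,2,2;1),\qquad A_y\colon(5;3,3,3,3;1),\qquad\OO_y\colon(1;1,1,1,1;1).
$$

This is the situation of \thref{t:different} with $j=1$ and $n=2$. We obtain modules of dimension $24$ such that
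$$
C\oplus C\lehom A_y\oplus\OO_z\quad\text{for all }y,z,\qquad
C\oplus C\ledeg A_y\oplus\OO_z\iff y=z .
$$
The failure for general $y,z$ can also be seen by counting dimensions. The two endomorphism algebras have dimensions $4$ and $6$, so the two-parameter family of orbits of $A_y\oplus\OO_z$ has the same dimension as the orbit of $C\oplus C$, and cannot lie in its boundary.

If $C\oplus C$ is replaced by the nonsplit self-extension of $C$, or by $C\oplus C'$ with $C'\not\simeq C$ homogeneous of the same class, then a second twist appears and the gap is no longer tight. These modules degenerate to $A_y\oplus\OO_z$ for all $y$ and $z$.

\end{document}
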